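# Vortex polygons and successive critical fields for the Ginzburg–Landau energy with a step pinning term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a superconducting disc made of two concentric materials, a model analysed by Kachmar. We describe all global minimizers for applied fields up to a fixed multiple, larger than one, of the first critical field. In this range the number of vortices grows to order $|\ln\varepsilon|$. We prove that the zeros are simple, appear one at a time, and form a regular polygon up to an error $\varepsilon^\alpha$. We compute the polygon's radius, the successive critical fields and the minimal energy. We also find the sharp condition under which vortices nucleate at the interface.

## 1. Introduction and results

Let $\Omega=B(0,1)\subset\mathbb C$, $a,R\in(0,1)$, $\Sigma=\{|x|=R\}$ and $L=|\ln\varepsilon|$. Put $p=1$ for $|x|\le R$ and $p=a$ for $|x|>R$. With $\nabla_A=\nabla-iA$, we minimize over $H^1\times H^1$

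$$\mathcal G(\psi,A)=\int_\Omega|\nabla_A\psi|^2+\frac{(p-|\psi|^2)^2}{2\varepsilon^2}+|\operatorname{curl}A-H|^2 .$$

Minimizers are taken in the Coulomb gauge.

### Previous results

Kachmar's main theorem [K, Theorem 1.1] concerns small $a$ (we refer to the arXiv version throughout). It locates the first critical field up to $O(\ln L)$. For fields exceeding it by a large multiple of $\ln L$, it states that the vortices approach $\Sigma$ and have total degree of order $\ln L$.

Aydi and Kachmar [AK] determined the limiting vorticities for fields comparable with the first critical field. Alama, Bronsard and Millot [ABM] identified the limiting distribution of vortices along a curve in a related homogeneous model. Díaz-Vera and Román [DR] estimated the first critical field for general measurable pinning terms.

Exact vortex numbers for global minimizers are known when this number stays bounded, both without pinning [S, SS1] and for small diluted inclusions [DS]. For $n\to\infty$ vortices without pinning, Sandier and Serfaty [SS3] expand the minimal energy up to $o(n)$. Contreras and Jerrard [CJ] reach an error $o(1)$ for *local* minimizers with prescribed $n$.

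To my knowledge, no earlier result gives the exact number and individual positions of a diverging number of vortices in global minimizers of a magnetic Ginzburg–Landau energy.

### Notation

Let $\mathcal L=-\operatorname{div}(p^{-1}\nabla)+1$, with Dirichlet Green function $G>0$ in $\Omega$. Let $\zeta$ solve $\mathcal L\zeta=1$, $\zeta|_{\partial\Omega}=0$. It is radial, $0<\zeta<1$ in $\Omega$, and $r\zeta'(r)=-p(r)\int_0^r(1-\zeta)t\,dt<0$. Set

$$k=\frac{1-a}{1+a},\qquad \lambda=\frac a{2\zeta(R)},\qquad\kappa=-R\zeta'(R^+).$$

Put $R_1=(1+R)/2$ and $\mathcal A=\{R\le|y|\le R_1\}$. For $x\in\overline\Omega$ and $y\in\mathcal A$, define

$$q(x,y)=\begin{cases}|1-x/y|,&|x|\le R,\\ |1-R^2/(\bar xy)|,&|x|\ge R,\end{cases}\qquad \Gamma=-\frac a{2\pi}\big(\ln|x-y|+k\ln q\big).$$

The remainder $T=G-\Gamma$ is Lipschitz (Lemma 3). Put

$$S(x)=-\frac{ak}{2\pi}\ln\Big(1-\frac{R^2}{|x|^2}\Big)+T(x,x),\qquad\tau=T(R,R).$$

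Let $\gamma$ be the Bethuel–Brezis–Hélein constant, see (4.6), and let $\Lambda_\varepsilon=2a(\pi\ln(\sqrt a/\varepsilon)+\gamma)$. For points of $\mathcal A\setminus\Sigma$ define

$$E(x_1,\dots,x_n)=\sum_i\big[\Lambda_\varepsilon+4\pi^2S(x_i)-4\pi H\zeta(x_i)\big]+4\pi^2\sum_{i\ne j}G(x_i,x_j).$$

Let $P_n(H)$ be the minimum of $E$ over regular $n$-gons centred at $0$, let $r_n(H)$ be the optimal radius, and put $P_0=0$. Set

$$g(\theta)=G(Re^{i\theta},R),\qquad W_n=n\sum_{j=1}^{n-1}g(2\pi j/n),\qquad W_0=W_1=0.$$

Finally, let $(u,0)$ with $u>0$ be the minimizer for $H=0$. Put $A_0=-p^{-1}\nabla^\perp\zeta$ and $\mathcal M=\mathcal G(u,HA_0)$.

### Results

**Theorem 1.** *Assume $\zeta(R)>a\zeta(0)$. There are $\delta,\alpha,c,\varepsilon_0>0$, depending only on $a$ and $R$, such that for $\varepsilon<\varepsilon_0$ there are fields $0=H_0<H_1<\dots<H_N$, with $N\asymp L$ and $H_N>(\lambda+\delta)L$, having the following properties.*

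**(i)** *Consecutive fields differ by at least $c$. Uniformly for $1\le n\le N$,*

$$H_n=\lambda\big(L+k\ln L+C_*\big)+\frac\pi{\zeta(R)}(W_n-W_{n-1})+O\Big(\frac{n+\ln L}L\Big),$$

$$C_*=\frac{\ln a}2+\frac\gamma\pi+\frac{2\pi\tau}a+k\Big(1+\ln\frac{\kappa\lambda}{ak}\Big).$$

*Now let $0\le H\le(\lambda+\delta)L$, and let $(\psi,A)$ be any minimizer.*

**(ii)** *The function $\psi$ has a finite number $n<N$ of zeros. Each is nondegenerate and has degree $+1$, and*
$$H_n-\varepsilon^\alpha\le H\le H_{n+1}+\varepsilon^\alpha .$$

**(iii)** *If $n\ge1$, the zeros can be labelled so that, for some $\theta_0$,*

$$\max_j\big|x_j-r_n(H)e^{i(\theta_0+2\pi j/n)}\big|\le\varepsilon^\alpha,\qquad r_n(H)=R+\frac{akR}{2\kappa H}\Big(1+O\Big(\frac nL\Big)\Big).$$

**(iv)** $\ |\min\mathcal G-\mathcal M-P_n(H)|\le\varepsilon^\alpha$.

Thus the vortex number is determined exactly, except in windows of width $2\varepsilon^\alpha$ around the $H_n$. Since $W_n-W_{n-1}\asymp n-1$ (Lemma 4), it reaches order $L$. In particular, the first critical field is

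$$H_{c_1}=\frac a{2\zeta(R)}\Big(|\ln\varepsilon|+\frac{1-a}{1+a}\ln|\ln\varepsilon|+C_*\Big)+o(1).$$

The $\ln L$ term comes from the repulsion between a vortex and its image in the interface.

The next theorem shows that the hypothesis is sharp. We do not treat the case of equality.

**Theorem 2.** *Let $I_0,I_1$ be the modified Bessel functions, and let $R_*\approx0.72$ be the unique root in $(0,1)$ of*
$$RI_1(R)\ln\frac1R+I_0(R)\int_R^1t\ln\frac1t\,dt=I_0(R)-1 .$$

**(a)** *If $R<R_*$, there is $a_*(R)\in(0,1)$ such that $\zeta(R)-a\zeta(0)$ has the sign of $a_*(R)-a$. If $R\ge R_*$, it is negative for all $a\in(0,1)$.*

**(b)** *Suppose $\zeta(R)<a\zeta(0)$ and $1\ll H-L/(2\zeta(0))\ll L$. For a minimizer put $v=\psi/u$. There are integers $D_\varepsilon\ge1$ such that*
$$\frac{\operatorname{curl}(iv,\nabla_Av)+\operatorname{curl}A}{2\pi D_\varepsilon}$$
*converges in distributions to the Dirac mass at the origin.*

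Consequently [K, Theorem 1.1] needs a restriction on $R$. For $R\ge R_*$, vortices nucleate at the centre, however small $a$ is.

Sections 2 and 3 solve the minimization problem for $E$. Sections 4 and 5 reduce $\mathcal G$ to $E$, with no a priori assumption on the degrees or separation of the vortices. Constants $c,C>0$ depend only on $a$ and $R$, and $\varepsilon$ is small in terms of all fixed parameters.

## 2. The Green function

The function $q$ is Lipschitz, and $\ln q$ is harmonic in each variable off $\Sigma$. We have $q\ge1-R/|y|$. We also have $q\ge R|x-y|$, by the identity
$$|\bar xy-R^2|^2-R^2|x-y|^2=(|x|^2-R^2)(|y|^2-R^2).$$
Since $q(y,y)\asymp|y|-R$, it follows that

$$q(x,y)\asymp|x-y|+|y|-R. \tag{2.1}$$

**Lemma 3.**

*(a) $T$ is Lipschitz on $\overline\Omega\times\mathcal A$.*

*(b) For $x\neq y$ in $\mathcal A$ and $j=1,2,3$, we have $|\nabla^j_{x,y}T|\le C|x-y|^{1-j}$ and $|\nabla^j_{x,y}G|\le C|x-y|^{-j}$.*

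*(c) As a function of the radius, $S''(R+t)=\dfrac{ak}{2\pi t^2}+O(1/t)$.*

*Proof.* Solutions of $\mathcal Lz=\phi$ satisfy the usual Sobolev and Schauder estimates on each side of $\Sigma$, up to $\Sigma$. Indeed, put $z^*(x)=z(R^2/\bar x)$. On the outer side, $z-z^*$ satisfies a Dirichlet condition on $\Sigma$ and $z/a+z^*$ satisfies a Neumann condition.

Since $1+k=(1-k)/a$, the flux $p^{-1}\partial_r\Gamma(\cdot,y)$ is continuous across $\Sigma$ when $|y|>R$. Hence $-\operatorname{div}(p^{-1}\nabla_x\Gamma)=\delta_y$, and

$$\mathcal L_xT=-\Gamma\ \text{ in }\Omega,\qquad T=-\Gamma\ \text{ on }\partial\Omega. \tag{2.2}$$

By (2.1), $\Gamma(\cdot,y)$ is bounded in $L^3$ and $\nabla_y\Gamma(\cdot,y)$ is bounded in $L^{3/2}$. Both are uniformly smooth near $\partial\Omega$. So (2.2) and its $y$-derivative bound $\nabla_xT$ and $\nabla_yT$. This proves (a), the case $y\in\Sigma$ following by continuity. The argument works for any $R_1<1$.

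For (b), let $d=|x-y|$. Apply scaled Schauder estimates in $B(x,cd)$ to $T(\cdot,y)-T(x,y)=O(d)$ and to $\nabla_yT(\cdot,y)=O(1)$. The derivatives of $\Gamma$ of order $j\ge1$ are $O(d^{-j})$ there, on each side of $\Sigma$. This bounds all derivatives containing at most one $y$-derivative. Symmetry of $T$ on $\mathcal A^2$ gives the rest.

For (c), let $K_0$ be the modified Bessel function and put
$$T^\sharp=T-\tfrac a{2\pi}\big[K_0(\sqrt a|x-y|)+\ln|x-y|\big].$$
This function is Lipschitz and differs from $T$ by a constant on the diagonal. For $|x|,|y|>R$ it solves $(-\Delta+a)T^\sharp=\frac{a^2k}{2\pi}\ln q$ in each variable. Add the two equations and use interior estimates in a ball of $\mathbb R^4$ of radius $ct$ about $(x,x)$, where $|x|=R+t$. This gives $|\nabla^2T^\sharp(x,x)|\le C/t$, which proves (c). ∎

**Lemma 4.** *For $0<\theta<2\pi$ we have $g''(\theta)\ge c\vartheta^{-2}$, where $\vartheta=\min(\theta,2\pi-\theta)$. For $n\ge1$,*
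$$W_{n+1}-2W_n+W_{n-1}\ge2g(\pi)>0,\qquad 0\le W_n-W_{n-1}\le Cn .$$

*Proof.* By Lemma 3,
$$g''=\frac{a(1+k)}{8\pi\sin^2(\theta/2)}+O(1/\vartheta).$$
For the first claim it therefore suffices to show $g''\ge c$.

Use the variable $s=\ln r$. Let $\mathcal P\ge0$ be the self-adjoint operator in $L^2((-\infty,0),p^{-1}ds)$ associated with the form $\int p^{-1}|z'|^2+e^{2s}|z|^2$ on $H^1_0$. For $m\ne0$, the $m$-th Fourier coefficient of $g$ is
$$\tfrac1{2\pi}\big\langle\delta_{\ln R},(\mathcal P+m^2)^{-1}\delta_{\ln R}\big\rangle .$$
Point evaluation is continuous on $H^1_0$. By the spectral theorem this coefficient equals $\frac1{2\pi}\int(m^2+\nu^2)^{-1}d\mathfrak m(\nu)$, for a nonzero positive measure $\mathfrak m$ on $[0,\infty)$ with $\int(1+\nu^2)^{-1}d\mathfrak m<\infty$.

On $(0,2\pi)$,
$$\frac{d^2}{d\theta^2}\,\frac1{2\pi}\sum_{m\ne0}\frac{e^{im\theta}}{m^2+\nu^2}=\frac{\nu\cosh\nu(\pi-\theta)}{2\sinh\pi\nu},$$
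with value $1/(2\pi)$ at $\nu=0$. Testing against $C_c^\infty(0,2\pi)$ and using Fubini gives $g''\ge\int\frac{\nu}{2\sinh\pi\nu}\,d\mathfrak m>0$.

Let $\phi=g-g(\pi)$ on $(0,\pi]$ and $\phi=0$ on $[\pi,\infty)$. Since $g$ is symmetric about $\pi$, the function $\phi$ is convex and
$$W_n=n(n-1)g(\pi)+2\sum_{j\ge1}n\,\phi(2\pi j/n).$$
Each function $t\mapsto t\phi(2\pi j/t)$ is convex and vanishes near $0$. This gives the bound on second differences. Finally $g\le C(1+|\ln\vartheta|)$ gives $W_n\le Cn^2$, so by convexity $W_n-W_{n-1}\le(W_{2n}-W_n)/n\le Cn$. ∎

## 3. The point-vortex problem

In this section $\lambda L/2\le H\le2\lambda L$ and $1\le n\le N:=\lfloor\delta_1L\rfloor$. Here $\delta_1>0$ is small in terms of $a$ and $R$. The constants in the proofs do not depend on $\delta_1$.

**Proposition 5.** *The minimum of $E$ over all $n$-point configurations is $P_n(H)$. The radius $r_n$ is unique, and $r_n-R\asymp1/L$. If $E(X)\le P_n+\xi$ with $\xi\le1$, then after relabelling, for some $\theta_0$,*
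$$\max_j|x_j-r_ne^{i(\theta_0+2\pi j/n)}|\le C\sqrt\xi .$$

Steps 1 and 2 adapt a maximum principle argument going back to Lieb, see [RS, CJ]. Equal spacing under convex repulsion is classical in one dimension [V].

*Proof.* The minimum exists, because $E\to+\infty$ at collisions and at $\Sigma$. Let $E(X)\le\min E+1$, and write $x_j=(R+t_j)e^{i\theta_j}$.

**Step 1: distance to the interface.** Fix $i$. Let $G_\Sigma$ be the $G$-potential of the uniform probability measure on $\Sigma$. It is radial, Lipschitz, and maximal on $\Sigma$. Put
$$U=\sum_{j\ne i}G(\cdot,x_j),\qquad\Phi=U-nG_\Sigma .$$
The mean of $\Phi$ on $\Sigma$ is $\sum_{j\ne i}G_\Sigma(x_j)-nG_\Sigma(R)<0$. Also $\Phi=0$ on $\partial\Omega$, and $\mathcal L\Phi\ge0$ off $\Sigma$. So $\Phi$ attains its negative minimum at some $z\in\Sigma$. Hence
$$U(z)\le Cn,\qquad U(x)\ge U(z)-Cn|x-z| .$$

On $B(z,16/L)$ the function $Y=U-U(z)+C$ is therefore nonnegative, with $\mathcal LY\ge-Cn$. Apply the weak Harnack inequality [GT, Theorem 8.18] to its truncations. The mean of $Y$ over $B(z,4/L)$ is at most $C(Y(z)+nL^{-2})\le C$. So there is a point $x'$ with
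$$1/L\le|x'|-R\le4/L,\qquad\Phi(x')\le\Phi(z)+C .$$

Up to a constant, the dependence of $E$ on $x_i$ is $8\pi^2(\Phi-\Phi(z))+Q$, where
$$Q=4\pi^2S-4\pi H\zeta+8\pi^2nG_\Sigma+\text{const}.$$
Since $\zeta'\le-c$ on $(R,1)$ and $\delta_1$ is small, the constant can be chosen so that, with $t=|x|-R$,
$$cLt-C\le Q(x)+2\pi ak\ln(Lt)\le CLt+C .$$
Comparing $x_i$ with $x'$ gives

$$c/L\le t_i\le C/L,\qquad\Phi(x_i)\le\min\Phi+C. \tag{3.1}$$

**Step 2: separation.** Let $B=B(x_i,s)$ with $s=c_1/n$, for a small fixed $c_1$. By (3.1), $U(x_i)\le Cn$ and $U\ge U(x_i)-C$ on $\overline B$.

Suppose $|x_j-x_i|\le s/2$ for some $j\ne i$. The function $U_1=U-G(\cdot,x_j)$ is a nonnegative supersolution. By scaling, the solution of $\mathcal L\phi=0$ in $B$ with boundary value $1$ is at least $1-Cs^2$. Thus $U_1(x_i)\ge(1-Cs^2)\min_{\partial B}U_1$, and some $x''\in\partial B$ satisfies $U_1(x'')\le U_1(x_i)+C$. Subtracting from the lower bound on $U(x'')$ gives
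$$G(x_i,x_j)\le G(x'',x_j)+C .$$
By (2.1), $q(x'',x_j)\ge c\,q(x_i,x_j)$. Since $T$ is bounded, we obtain $\ln(|x''-x_j|/|x_i-x_j|)\le C$. Hence $|x_i-x_j|\ge c/n$ in all cases.

Since $t_j\le C\delta_1/n$, the angular gaps are at least $c_2/n$.

**Step 3: convexity.** After relabelling, $X$ belongs to the convex set
$$\mathcal K=\{(t_j,\theta_j)_j:\ c/L\le t_j\le C/L,\ \ \theta_{j+1}-\theta_j\ge c_2/n\},\qquad\theta_{n+1}=\theta_1+2\pi .$$
On $\mathcal K$ the angular distances $\vartheta_{ij}$ satisfy $t_i+t_j\le C\delta_1\vartheta_{ij}$ and $\sum_{j\ne i}\vartheta_{ij}^{-2}\le Cn^2$.

The interaction $G(x_i,x_j)$ is a function of $(t_i,t_j,\theta_i-\theta_j)$. By Lemma 3 its second derivatives are $O(\vartheta_{ij}^{-2})$. By Lemmas 3 and 4 its second angular derivative is at least
$$g''(\vartheta_{ij})-C(t_i+t_j)\vartheta_{ij}^{-3}\ge c\vartheta_{ij}^{-2}.$$
By Lemma 3(c), each one-body term has second radial derivative at least $cL^2$. Young's inequality now gives, on $\mathcal K$,

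$$D^2E[\dot t,\dot\theta]\ge(cL^2-Cn^2)\sum_j\dot t_j^2+c\sum_{i,j}(\dot\theta_i-\dot\theta_j)^2. \tag{3.2}$$

For small $\delta_1$ the minimizer is therefore unique up to rotation. The cyclic shift $(t_j,\theta_j)_j\mapsto(t_{j+1},\theta_{j+1})_j$ preserves $\mathcal K$ and $E$, so it acts on the minimizer as a rotation. Thus all $t_j$ are equal and all gaps are equal. The stability estimate follows from (3.2). ∎

**Proposition 6.** *Let $\Delta_n=P_n-P_{n-1}$. Then*

$$\Delta_{n+1}-\Delta_n\ge c\quad(n<N),\qquad-C\le\partial_H\Delta_n\le-c\quad\text{a.e.} \tag{3.3}$$

*Each $\Delta_n$ has a unique zero $H_n\in(\lambda L/2,2\lambda L)$. These fields satisfy Theorem 1(i), and $r_n$ has the expansion in Theorem 1(iii).*

*Proof.* Write $T(re^{i\theta},r')=\sum_mT_m(r,r')e^{im\theta}$, and similarly for $\Gamma$. For $m\ne0$,
$$\Gamma_m=\frac a{4\pi|m|}\Big[\min\Big(\frac r{r'},\frac{r'}r\Big)^{|m|}+k\min\Big(\frac r{r'},\frac{R^2}{rr'}\Big)^{|m|}\Big].$$
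Thus $\partial_{r'}\Gamma_m$ is bounded, and is $O(R_1^{|m|})$ at $r=1$. By (2.2), the function $z=\partial_{r'}T_m(\cdot,r')$ solves
$$-\frac1r\Big(\frac{rz'}p\Big)'+\Big(\frac{m^2}{pr^2}+1\Big)z=-\partial_{r'}\Gamma_m,\qquad z(0)=0,\quad z(1)=O(R_1^{|m|}).$$
The maximum principle and symmetry give $|\frac d{dr}T_m(r,r)|\le Cm^{-2}$ on $[R,R_1]$. Also $T_0(r,r)$ is smooth there, since the zero mode of $G$ is a product of two radial solutions.

Let $E_n(s)$ be the energy of the regular $n$-gon of radius $r=Re^s$, and let $\omega=e^{2\pi i/n}$. We have
$$\prod_{j=1}^{n-1}|1-\omega^j|=n,\qquad\prod_{j=0}^{n-1}|1-e^{-2s}\omega^j|=1-e^{-2ns},\qquad\sum_{j=0}^{n-1}T(r\omega^j,r)=n\sum_{l\in\mathbb Z}T_{ln}(r,r).$$
Evaluate both $E_n(s)$ and $W_n+n\tau$ with these identities, and subtract. This gives

$$E_n(s)=n\big[\Lambda_\varepsilon-4\pi H\zeta(r)+4\pi^2\tau\big]+4\pi^2W_n-2\pi akn\ln\frac{1-e^{-2ns}}n+n^2\chi(s)+\chi_n(s). \tag{3.4}$$

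Here $\chi(s)=-2\pi as+4\pi^2(T_0(r,r)-T_0(R,R))$ is smooth, $\chi_n(0)=0$, and $|\chi_n'|\le Cn$.

By Proposition 5 the optimal $s$ is of order $1/L$. Since $2n/(e^{2ns}-1)=1/s+O(n)$, the equation $E_n'(s)=0$ reads $ak/s=2\kappa H+O(n)$. This is the expansion of $r_n$.

For $s\le C/L$, linearizing $\zeta$ and $\chi$ in (3.4) costs $O(n/L)$. With $y=2ns$, the part depending on $s$ becomes
$$\mathsf By-\mathsf C\ln(1-e^{-y}),\qquad\mathsf B=2\pi\kappa H+\tfrac12\chi'(0)n,\quad\mathsf C=2\pi akn .$$
Its minimum is attained at $y=\ln(1+\mathsf C/\mathsf B)\asymp n/L$ and equals
$$(\mathsf B+\mathsf C)\ln(\mathsf B+\mathsf C)-\mathsf B\ln\mathsf B-\mathsf C\ln\mathsf C=\mathsf C\int_0^1\Big(1+\ln\frac{\mathsf B+t\mathsf C}{\mathsf C}\Big)dt .$$
Consequently, for $0\le n\le N$,

$$P_n=n\Big[\Lambda_\varepsilon-4\pi H\zeta(R)+4\pi^2\tau+2\pi ak\Big(1+\ln\frac{\kappa H}{ak}\Big)\Big]+4\pi^2W_n+H\,\Theta\Big(\frac nH\Big)+O\Big(\frac nL\Big), \tag{3.5}$$

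where $\Theta$ is a fixed smooth function near $0$ with $\Theta(0)=\Theta'(0)=0$.

Lemma 4 now gives $\Delta_{n+1}-\Delta_n\ge8\pi^2g(\pi)-C\delta_1$. As a minimum of affine functions of $H$, $P_n$ is Lipschitz, and almost everywhere
$$\partial_HP_n=-4\pi n\zeta(r_n)=-4\pi n\zeta(R)+O(n/L).$$
This proves (3.3) for small $\delta_1$.

By (3.5), $\Delta_n$ equals the square bracket plus $4\pi^2(W_n-W_{n-1})+O(n/L)$. It is positive at $\lambda L/2$ and negative at $2\lambda L$. Its zero satisfies $H_n=\lambda L+O(n+\ln L)$. Inserting this into $\ln H_n$ gives the formula in (i). The spacing follows from (3.3). ∎

## 4. Ginzburg–Landau tools

In this section $H\le CL$. Put $w=u^2$, $\bar\varepsilon=\varepsilon/\sqrt a$ and
$$e_\epsilon(v)=\tfrac12|\nabla v|^2+\tfrac1{4\epsilon^2}(1-|v|^2)^2 .$$

### Splitting the energy

We use the following standard facts from [LM] and [K, §2].

- The function $u$ is $C^1$, with $a\le w\le1$, $|\nabla u|\le C/\varepsilon$ and $|w-p|\le Ce^{-c\operatorname{dist}(x,\Sigma)/\varepsilon}$.
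- For all $(v,A)$,
$$\mathcal G(uv,A)=\mathcal G|_{H=0}(u,0)+\int w|\nabla_Av|^2+\frac{w^2}{2\varepsilon^2}(1-|v|^2)^2+|\operatorname{curl}A-H|^2 .$$
- Minimizers are $C^1$, with $|\psi|\le u$ and $|\nabla_A\psi|\le C/\varepsilon$.

Following [BR], write $\psi=uv$ and $A=HA_0+A'$. The field $A_0$ is $C^1$, is in the Coulomb gauge, and has curl $1-\zeta$. Put $h=\operatorname{curl}A'$, $\mathbf j=(iv,\nabla_{A'}v)$, and
$$\Pi(V)=\int_V\frac{w^2}{2\varepsilon^2}(1-|v|^2)^2,\qquad F(V)=\Pi(V)+\int_Vw|\nabla_{A'}v|^2+h^2,\qquad F=F(\Omega).$$
The vorticity $\mu=\operatorname{curl}\mathbf j+h$ acts on $H^1_0$ by $\langle\mu,f\rangle=\int fh-\nabla^\perp f\cdot\mathbf j$.

Expanding the squares gives, when $|v|\le1$,

$$\mathcal G(\psi,A)-\mathcal M=F-2H\langle\mu,\zeta\rangle+O\big(L^2\sqrt{\varepsilon F}\big). \tag{4.1}$$

Indeed, the remainder is $2H\int(w/p-1)\nabla^\perp\zeta\cdot\mathbf j+H^2\int w|A_0|^2(|v|^2-1)$.

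For a minimizer the left side of (4.1) is nonpositive, and $|\langle\mu,\zeta\rangle|\le C\sqrt F$. Hence

$$F\le CL^2,\qquad\|A'\|_{H^1}\le CL. \tag{4.2}$$

### Vortex balls

Let $(\psi,A)$ be a minimizer and $\varepsilon^{1/2}\le r_0\le L^{-5}$. We apply the Jerrard–Sandier ball construction in the form [SS2, Proposition 2.1], with parameters $\bar\varepsilon$ and $\overline C=L^2$. Its first alternative is excluded by (4.2).

We obtain disjoint closed balls of total radius at most $r_0$. They cover $\{|v|<1/2\}\cap\Omega'$, where $\Omega'=B(0,1-\bar\varepsilon)$. Each ball $B\subset\Omega'$, of degree $d_B$, satisfies
$$\int_B|\nabla_{A'}v|^2+h^2+\frac{(1-|v|^2)^2}{2\bar\varepsilon^2}\ge2\pi|d_B|\Big(\ln\frac{r_0}\varepsilon-C\ln L\Big).$$
Set $d_B=0$ for the other balls.

List the centres as $(b_i)_{i\in J}$, each repeated $|d_B|$ times, with signs $d_i=\operatorname{sgn}d_B$. Put $D=|J|$. Let $p_i=1$ if $|b_i|<R-2r_0$, and $p_i=a$ otherwise. Since $w\ge p_i-\varepsilon$ on the corresponding ball,

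$$F(B)\ge\sum_{b_i\in B}2\pi p_i\Big(\ln\frac{r_0}\varepsilon-C\ln L\Big). \tag{4.3}$$

The Jacobian estimate [SS1, Theorem 6.1] gives, for Lipschitz $f$ vanishing on $\partial\Omega$,

$$\Big|\langle\mu,f\rangle-2\pi\sum_Jd_if(b_i)\Big|\le Cr_0L^2\|\nabla f\|_\infty. \tag{4.4}$$

Since $|v|\le1$, we have pointwise
$$w|\nabla_{A'}v|^2+h^2\ge2(fh-\nabla^\perp f\cdot\mathbf j)-w^{-1}|\nabla f|^2-f^2 .$$
Integrate this outside an arbitrary measurable set $V\subset\Omega$, and use (4.1), (4.2) and (4.4):

$$\mathcal G-\mathcal M\ge F(V)+\Pi(\Omega\setminus V)+4\pi\sum_Jd_i(f-H\zeta)(b_i)-\int_\Omega\Big(\frac{|\nabla f|^2}p+f^2\Big)-\mathrm{Err}, \tag{4.5}$$

where
$$\mathrm{Err}=C\big(L\|f\|_{H^1(V)}+\varepsilon\|\nabla f\|_\infty^2+r_0L^2\|\nabla f\|_\infty+r_0L^3\big).$$

### The core energy

Let $I(t)$ be the minimum of $\int_{B(0,t)}e_1$ with boundary value $x/|x|$. It is known [BBH, JS] that there is a constant $\gamma$ with

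$$0\le I(t)-\pi\ln t-\gamma\le C/t\qquad(t\ge1). \tag{4.6}$$

The next lemma is a variant of an estimate of Jerrard and Spirn [JS].

**Lemma 7.** *Let $8\epsilon\le r_0<\rho\le1$, and let $v\in C^1(\overline{B_\rho})$ with $|v|\le1$. Suppose that for $s\in(r_0,\rho)$ outside a set of measure at most $2r_0$, the map $v$ has modulus at least $1/2$ and degree one on $\partial B_s$. Then*
$$\int_{B_\rho}e_\epsilon(v)\ge\pi\ln\frac\rho\epsilon+\gamma-C\Big(\frac{r_0}\rho\Big)^c|\ln\epsilon|-C\frac{\epsilon^2}{r_0^2}.$$

*Proof.* Let $Y(s)=\pi\ln(s/\epsilon)+\gamma-\int_{B_s}e_\epsilon(v)$. On a nonexceptional circle write $v=\varrho e^{i(\theta+\phi)}$ with $\phi$ periodic, and put
$$Z(s)=\int_0^{2\pi}\varrho_\theta^2+\phi_\theta^2+\frac{s^2}{\epsilon^2}(1-\varrho^2)^2\,d\theta .$$
The identity
$$\varrho^2(1+\phi_\theta)^2=1+2\phi_\theta+\varrho^2\phi_\theta^2-(1-\varrho^2)(1+2\phi_\theta)$$
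and Young's inequality give $sY'\le-cZ+C\epsilon^2/r_0^2$.

Extend $v|_{B_s}$ to $B_{2s}$ by interpolating linearly from $\varrho$ to $1$ and from $\phi$ to its mean. By Poincaré's inequality the annulus costs at most $\pi\ln2+CZ$. So (4.6) gives $Y\le CZ$.

Hence $sY'+cY\le C\epsilon^2/r_0^2$ for nonexceptional $s$, with some $c\in(0,1)$. For every $s$ we have $sY'\le\pi$ and $Y\le C|\ln\epsilon|$. Integrating $(s^cY)'$ over $(r_0,\rho)$ proves the lemma. ∎

## 5. Reduction to point vortices

Assume $\zeta(R)>a\zeta(0)$. Let $\beta>0$ be small in terms of $a$, $R$ and $\delta_1$. Set
$$\delta=\beta^2,\qquad0\le H\le(\lambda+\delta)L .$$
The constants $c,C$ do not depend on $\beta$. We write $o_*$ for a quantity that is uniformly $O(\varepsilon^{\alpha'})$ for some $\alpha'=\alpha'(a,R,\beta)>0$. Thus $L^Co_*=o_*$.

Let $E_{\min}$ be the minimum of $E$ over configurations of at most $N$ points, including the empty one. If $H\ge\lambda L/2$, Proposition 5 gives $E_{\min}=\min_{n\le N}P_n$. If $H\le\lambda L/2$, then $G\ge0$ and $S\ge-C$ give

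$$E(x_1,\dots,x_n)\ge n(\pi aL-C), \tag{5.1}$$

so that $E_{\min}=0$.

**Proposition 8.** *We have $\min\mathcal G=\mathcal M+E_{\min}+o_*$. Moreover, put $\rho=\varepsilon^{3\beta}$ and $\ell=\varepsilon^{2\beta}$. For each minimizer there are points $b_1,\dots,b_n\in\mathcal A$, with $n<N$, at distance at least $\ell$ from each other and from $\Sigma$, such that:*

1. *$E(b_1,\dots,b_n)\le E_{\min}+o_*$;*
2. *$\Pi\big(\Omega\setminus\bigcup_iB(b_i,\rho)\big)=o_*$;*
3. *in each $B(b_i,\rho)$ the hypothesis of Lemma 7 holds with $r_0=\varepsilon^{3\beta+\beta^2}$, and*
$$\int_{B(b_i,\rho)}e_{\bar\varepsilon}(v)=\pi\ln(\rho/\bar\varepsilon)+\gamma+o_* .$$

### Proof of the upper bound

If the empty configuration is optimal, use $(u,HA_0)$. Otherwise let $X=(x_i)$ be an optimal polygon. Its vertices are at distance at least $c/L$ from each other and from $\Sigma$.

Put $f=2\pi\sum G(\cdot,x_i)$, $s=\varepsilon^{1/4}$ and $B_i=B(x_i,s)$. By Lemma 3, in $B_i$ we have $f=-a\ln|x-x_i|+\phi_i$, where
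$$|\nabla\phi_i|\le CL^2,\qquad\phi_i(x_i)=2\pi S(x_i)+2\pi\sum_{j\ne i}G(x_i,x_j).$$

Take $A'$ in the Coulomb gauge with $\operatorname{curl}A'=f$, so that $|A'|\le CL$. The field $A'-p^{-1}\nabla^\perp f$ has curl $2\pi\sum\delta_{x_i}$. It is therefore the phase gradient of a unimodular map $v$ on $\Omega\setminus X$. In $B_i$,
$$v=e^{i\varphi_i}\frac{x-x_i}{|x-x_i|},\qquad|\nabla\varphi_i|\le CL^2 .$$
Replace the last factor in $B_i$ by a minimizer of $\int_{B_i}e_{\bar\varepsilon}$ with the same boundary values. Then $|v|\le1$, and (4.6) gives $F(B_i)=\Lambda_\varepsilon+2\pi a\ln s+o_*$.

Outside the discs, $\mathbf j=-p^{-1}\nabla^\perp f$ and $|\nabla f|\le CL/s$. Since $\int|w-p|\le C\varepsilon$, integration by parts gives
$$F\Big(\Omega\setminus\bigcup B_i\Big)=2\pi\sum_i\big(-a\ln s+\phi_i(x_i)\big)+o_* .$$
Also
$$\langle\mu,\zeta\rangle=\int_\Omega\big(p^{-1}\nabla f\cdot\nabla\zeta+f\zeta\big)+o_*=2\pi\sum_i\zeta(x_i)+o_* .$$
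By (4.1),

$$\min\mathcal G\le\mathcal M+E_{\min}+o_*. \tag{5.2}$$

### Proof of the lower bound

Fix $R_0=(R+R_1)/2$. Since $\zeta$ is strictly decreasing and $2\lambda\zeta(0)<1$,

$$2\lambda\zeta(b_i)\le p_i+Cr_0\ \text{ for all }i,\qquad2\lambda\zeta(b_i)\le p_i-c\ \text{ if }|b_i|\notin[R-2r_0,R_0]. \tag{5.3}$$

**Step 1: there are few vortices.** First take $r_0=\varepsilon^\delta$. Apply (4.5) with $V$ the union of the balls of nonzero degree and
$$f=\big(H-(1-2\delta)\lambda L\big)_+\zeta .$$
By (4.3) and (5.3),
$$0\ge\pi a\delta LD-C\delta^2L^2-o(1).$$
So $D\le C\delta L$, and then (4.1) and (4.4) give $F\le C\delta L^2$.

From now on use the scales
$$\eta=\varepsilon^\beta\ \gg\ \ell=\varepsilon^{2\beta}\ \gg\ \rho=\varepsilon^{3\beta}\ \gg\ r_0=\varepsilon^{3\beta+\beta^2},$$
and the balls for this new $r_0$. By (4.3) and the bound on $F$,

$$D\le C\beta^2L<N. \tag{5.4}$$

**Step 2: choice of the test function.** Let
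$$J_0=\{i\in J:\ d_i=1,\ R-2r_0\le|b_i|\le R_0\}.$$
For $i\in J_0$ put $y_i=\max(|b_i|,R+2\rho)\,b_i/|b_i|$, so that $|y_i-b_i|\le3\rho$. Let $\nu_i$ be the uniform probability measure on $\partial B(y_i,\rho)$. By the mean value property, $f_i=2\pi\int G(\cdot,y)\,d\nu_i(y)$ equals

$$f_i(x)=-a\ln\max(|x-y_i|,\rho)-ak\ln q(x,y_i)+2\pi\int T(x,y)\,d\nu_i(y). \tag{5.5}$$

Thus $|\nabla f_i|\le C/\rho$. The numbers $K_{ij}=\int f_i\,d\nu_j$ are symmetric, and $0\le K_{ii}\le C\beta L$.

Choose a subset $J_1\subset J_0$ minimizing
$$\sum_{i,j\in J_1}K_{ij}-\frac{aL}2|J_1|,$$
and put $f=\sum_{i\in J_1}f_i$. Removing or adding one index shows that
$$\int f\,d\nu_i\le\frac{aL}4+\frac{K_{ii}}2\quad(i\in J_1),\qquad\int f\,d\nu_i\ge\frac{aL}4-\frac{K_{ii}}2\quad(i\in J_0\setminus J_1).$$
We have $\rho\|\nabla f\|_\infty\le CD$. If $J_1\neq\emptyset$, the maximum of $f$ is attained on the support of some $\nu_i$ with $i\in J_1$, by the maximum principle. Hence

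$$0\le f\le\frac{aL}4+C\beta L\ \text{ in }\Omega,\qquad f(b_i)\ge\frac{aL}4-C\beta L\quad(i\in J_0\setminus J_1). \tag{5.6}$$

It follows that every $i\in J\setminus J_1$ satisfies

$$2\pi p_i\Big(\ln\frac{r_0}\varepsilon-C\ln L\Big)+4\pi d_i(f-H\zeta)(b_i)\ge cL. \tag{5.7}$$

There are three cases.

- If $d_i=-1$, the upper bound on $f$ makes the left side at least $\pi aL-C\beta L$.
- If $i\in J_0\setminus J_1$, the same bound follows from (5.3) and the lower bound on $f(b_i)$.
- If $d_i=1$ and $i\notin J_0$, use $f\ge0$ and the second part of (5.3).

**Step 3: the energy of the selected vortices.** Call $i\in J_1$ *good* if $|b_i|\ge R+\ell$ and $|b_i-b_j|\ge\ell$ for all $j\in J\setminus\{i\}$. Call $i\in J_1$ *crowded* if $|b_i|<R+\ell$, or if $|b_i-b_j|\le2\ell$ for some other $j\in J_1$.

Let $n_c$ be the number of crowded indices, and let $n_e=|J\setminus J_1|$. An index of $J_1$ that is neither good nor crowded lies within distance $\ell$ of an index of $J\setminus J_1$. Two such indices cannot share this neighbour. So at most $n_c+n_e$ indices of $J_1$ are not good.

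Let $V$ be the union of the balls of nonzero degree and of the discs $B(b_i,\rho)$ with $i$ good. On these discs $|\nabla f|\le CD/\ell$, by (5.5) and (2.1). Therefore
$$\|f\|_{H^1(V)}\le L^C(r_0/\rho+\rho/\ell),$$
and $\mathrm{Err}=o_*$ in (4.5).

Suppose $i$ is good. Its ball has degree one, and $B(b_i,\rho)$ meets no other ball of nonzero degree. The circles about $b_i$ with radius in $(r_0,\rho)$ that avoid all balls therefore have degree one. The remaining radii have measure at most $2r_0$. Lemma 7 gives
$$\mathcal E_i:=\int_{B(b_i,\rho)}e_{\bar\varepsilon}(v)-\pi\ln\frac\rho{\bar\varepsilon}-\gamma\ge-o_* .$$
By (4.2), $\|A'\|_{L^2(B(b_i,\rho))}\le C\rho^{1/2}L$. Using also $w\ge a$ and the bound on $\nabla f$, we get
$$F(B(b_i,\rho))\ge\Lambda_\varepsilon+2\pi a\ln\rho+2a\mathcal E_i-o_*,\qquad f(b_i)=\sum_{j\in J_1}K_{ij}+o_* .$$

Suppose $i\in J_1$ is not good. Its term in (4.3) is at least $\Lambda_\varepsilon+2\pi a\ln\rho-C\beta^2L$. By (5.4) and $\rho\|\nabla f\|_\infty\le CD$, also $f(b_i)\ge\sum_{j\in J_1}K_{ij}-C\beta^2L$.

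Finally, $\int(p^{-1}|\nabla f|^2+f^2)=2\pi\sum_{i,j\in J_1}K_{ij}$. Inserting these estimates and (5.7) into (4.5) gives

$$\mathcal G-\mathcal M\ge\widetilde E+cLn_e-C\beta^2L(n_c+n_e)+2a\sum_{i\text{ good}}\mathcal E_i+\Pi(\Omega\setminus V)-o_*, \tag{5.8}$$

where
$$\widetilde E=\sum_{i\in J_1}\big[\Lambda_\varepsilon+2\pi a\ln\rho-4\pi H\zeta(y_i)\big]+2\pi\sum_{i,j\in J_1}K_{ij}.$$

**Step 4: crowding costs energy.** We claim that

$$\widetilde E\ge E_{\min}+c\beta Ln_c-o_*. \tag{5.9}$$

For $i\in J_1$ put
$$z_i=\sigma y_i+\eta\omega_i,\qquad\sigma=1+2\eta/R,$$
where the $\omega_i$ are independent and uniform on the unit circle. Then $|y_i|+\eta\le|z_i|\le R_1$ and $|z_i-y_i|\le C\eta$. Replacing $y_i$ by $z_i$ changes the terms involving $T$ and $H\zeta$ by $o_*$.

For $i\ne j$, the mean value property gives
$$\mathbb E\ln|z_i-z_j|\ge\ln\max(|y_i-y_j|,\eta),$$
$$\mathbb E\ln q(z_i,z_j)=\ln q(\sigma y_i,\sigma y_j)\ge\ln q(y_i,y_j)-C\eta .$$
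The last inequality holds because $|\sigma^2-\xi|\ge|1-\xi|$ for $|\xi|\le1$. On the other hand, (5.5) gives
$$K_{ij}\ge-a\ln(|y_i-y_j|+\rho)-ak\ln q(y_i,y_j)+2\pi T(y_i,y_j)-C\rho .$$
Hence $K_{ij}\ge2\pi\,\mathbb EG(z_i,z_j)-o_*$. If $|b_i-b_j|\le2\ell$, there is an additional gain of $a\ln(\eta/3\ell)\ge c\beta L$.

For the diagonal terms,
$$K_{ii}+a\ln\rho=2\pi S(y_i)+O(\rho)\ge2\pi S(z_i)-o_* .$$
If $|b_i|<R+\ell$, there is an additional gain of $ak\ln(\eta/\ell)-C\ge c\beta L$.

Summing, $\widetilde E\ge\mathbb E\,E((z_i))+c\beta Ln_c-o_*$. Since $|J_1|<N$, this proves (5.9).

**Step 5: conclusion.** Fix $\beta$ so small that the gain $c\beta L$ exceeds twice the loss $C\beta^2L$. Since $\mathcal E_i\ge-o_*$, comparing (5.8) and (5.9) with (5.2) forces the integers $n_c$ and $n_e$ to vanish.

So $J=J_1$, every index is good, and $y_i=b_i$. By (5.5), $\widetilde E=E((b_i))+o_*$. Then (5.2) and (5.8) read
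$$E_{\min}+o_*\ge\mathcal G-\mathcal M\ge E((b_i))+2a\sum_i\mathcal E_i+\Pi(\Omega\setminus V)-o_* .$$
Since $E((b_i))\ge E_{\min}$, all assertions of Proposition 8 follow. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

We first show that $\psi$ has exactly one zero in each $B(b_i,2\rho)$, and no others.

Since $|\nabla|v||\le C/\varepsilon$, a zero $x$ forces $\Pi(B(x,\varepsilon)\cap\Omega)\ge c$. By Proposition 8(2), all zeros lie in the discs $B(b_i,2\rho)$. Each disc contains a zero, because it contains a circle of degree one.

Apply Lemma 7 with $\epsilon=\sqrt2\,\bar\varepsilon$, and subtract the result from Proposition 8(3). Together with Proposition 8(2), this gives

$$\bar\varepsilon^{-2}\int_{B(b_i,3\rho)}(1-|v|^2)^2\le4\pi\ln2+o_*. \tag{6.1}$$

Take any sequence $\varepsilon\to0$ and zeros $x_\varepsilon$, and put $\Psi_\varepsilon(z)=a^{-1/2}\psi(x_\varepsilon+\bar\varepsilon z)$. By (4.2), the divergence-free potentials $\bar\varepsilon A(x_\varepsilon+\bar\varepsilon z)$ tend to $0$ in $L^8_{\rm loc}$. The Ginzburg–Landau equation and the bound on $\nabla_A\psi$ then bound $\Psi_\varepsilon$ in $W^{2,4}_{\rm loc}$.

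Since $\operatorname{dist}(x_\varepsilon,\Sigma)\ge\ell/2$, a subsequence converges in $C^1_{\rm loc}$ to an entire solution of
$$-\Delta\Psi=(1-|\Psi|^2)\Psi,\qquad\Psi(0)=0,\qquad\int(1-|\Psi|^2)^2\le4\pi\ln2 .$$
By Brezis, Merle and Rivière [BMR], this integral equals $2\pi d^2$, where $d$ is the degree at infinity. Hence $|d|=1$. By Mironescu [M], $\Psi$ is the radial vortex, up to a phase and conjugation. It has a single zero, which is nondegenerate.

Consequently $x_\varepsilon$ is nondegenerate for small $\varepsilon$, and $C^1$ convergence excludes a second zero at distance $O(\varepsilon)$. A second zero in the same disc at distance $\gg\varepsilon$ would make the left side of (6.1) at least $4\pi-o(1)$. This is impossible because $\ln2<1$. So each disc contains exactly one zero, and its degree is $+1$.

If $H\le\lambda L/2$, then (5.1) gives $n=0$, and (ii) and (iv) follow. Otherwise, Propositions 5 and 8 give
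$$P_n\le E(b_1,\dots,b_n)\le\min_{m\le N}P_m+o_* .$$
This proves (iv). Propositions 5 and 6 then give (iii).

The same inequality gives $\Delta_{n+1}(H)\ge-o_*$, and $\Delta_n(H)\le o_*$ if $n\ge1$. By (3.3), $H_n-o_*\le H\le H_{n+1}+o_*$, which is (ii).

Part (i) is contained in Proposition 6. Finally, $H_N\ge H_1+c(N-1)>(\lambda+\beta^2)L$ for small $\beta$. Take $\alpha$ smaller than all the exponents obtained above. ∎

### Proof of Theorem 2

**(a)** Let $y=(1-\zeta)/(1-\zeta(0))$, so that $y=I_0$ on $[0,R]$ and $\zeta=1-y/y(1)$. On $[R,1]$ the function $Z=(y-I_0(R))/a$ solves $Z=Z_0+a\mathcal TZ$, where
$$(\mathcal T\phi)(r)=\int_R^rt\ln\frac rt\,\phi(t)\,dt,\qquad Z_0=RI_1(R)\ln\frac rR+I_0(R)\,\mathcal T1 .$$
Thus $Z(1)=\sum_{j\ge0}z_ja^j$ with $z_j=(\mathcal T^jZ_0)(1)$. The operator $\mathcal T$ preserves nonnegative increasing functions, and $(\mathcal T1)(1)\le1/4$. So $0<z_{j+1}\le z_j/4$.

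The quantity $\zeta(R)-a\zeta(0)$ has the sign of $(1-a)Z(1)-(I_0(R)-1)$. The function
$$(1-a)Z(1)=z_0-\sum_{j\ge1}(z_{j-1}-z_j)a^j$$
decreases strictly from $z_0$ to $0$ as $a$ runs over $[0,1]$.

Now $z_0$ is the left side of the equation defining $R_*$, and
$$\frac{dz_0}{dR}=I_1(R)\Big(\int_R^1t\ln\frac1t\,dt-1\Big)<0 .$$
So $z_0-(I_0(R)-1)$ decreases strictly from $1/4$ to $1-I_0(1)<0$. This proves (a).

**(b)** Take $r_0=L^{-5}$ and $f=0$ in (4.5), with $V$ the union of the balls of nonzero degree:
$$0\ge\mathcal G-\mathcal M\ge\sum_{i\in J}\big[2\pi p_i(L-C\ln L)-4\pi Hd_i\zeta(b_i)\big]-o(1).$$
The competitor $v=x/\max(|x|,\varepsilon)$, $A'=0$ gives
$$\min\mathcal G-\mathcal M\le2\pi L-4\pi H\zeta(0)+C\to-\infty .$$
Hence $D\ge1$.

Fix $t>0$. Since $\zeta(R)<a\zeta(0)$, every bracket is at least $-o(L)$. It is at least $c(t)L$ unless $d_i=1$ and $|b_i|\le t$. So all but $o(D)$ indices have these two properties. By (4.4), $\mu/(2\pi D)$ converges to the Dirac mass at the origin. The vorticity in the statement differs from $\mu$ by $\operatorname{curl}((1-|v|^2)HA_0)$, which tends to $0$ in distributions. ∎
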